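\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\EX}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\lab}{\mathrm{lab}}

\title{Constant-Factor and Tight Hardness of\\ Maximum Likelihood Learning of DPPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Determinantal Point Processes (DPPs) model random sets whose elements repel one another, and are usually fitted to data by maximum likelihood. Grigorescu, Juba, Wimmer and Xie (COLT 2022) proved that the optimal log-likelihood on a ground set of size $N$ is NP-hard to approximate within a factor $1+\Omega(1/\log^9N)$. They also showed that a diagonal kernel achieves the factor $(1+o(1))\log m$ on $m$ samples, and the factor $1+\frac{1+o(1)}{\log N}$ when every element has frequency $O(1/N)$.

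We prove that the problem is NP-hard to approximate within an absolute constant factor $1+c$, and that the diagonal kernel is always a $2$-approximation. For frequencies $O(1/N)$ we find the exact threshold: for every $\eps>0$, the factor $1+\frac{1-\eps}{\log N}$ is NP-hard to achieve. In this regime, therefore, no efficient algorithm is appreciably better in the worst case than one that ignores repulsion altogether.

The constant-factor result uses random perfect matchings of a hypergraph as training data. The tight result composes $2$-to-$1$ games with a permutation test, which we analyze by a log-determinant interpolation and a level-one inequality for positive semidefinite matrices. Both proofs handle kernels of arbitrary rank directly.
\end{abstract}

\section{Introduction}

A Determinantal Point Process (DPP) on $[N]=\{1,\dots,N\}$ is specified by a symmetric matrix $K$ with $0\preceq K\preceq I$, its \emph{marginal kernel}. It is the law of the random set $Y$ that satisfies $\Pr[S\subseteq Y]=\det K_S$ for all $S\subseteq[N]$. DPPs originate in the physics of fermions~\cite{Mac75}. In machine learning they are a standard tool for selecting diverse subsets~\cite{KT12}.

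\paragraph{Maximum likelihood estimation.}
Given a list of subsets of $[N]$, one seeks the kernel that minimizes their average negative log-likelihood. We write $\ell^*$ for the minimum. Kulesza~\cite{Kul12} conjectured that this problem is NP-hard, and Grigorescu, Juba, Wimmer and Xie~\cite{GJWX22} proved the conjecture. Their hardness factor $1+\Omega(1/\log^9N)$ is, to our knowledge, the best known. It tends to $1$, whereas the guarantee of their algorithm is logarithmic in the number of samples. They asked how to close this gap, and noted that a polynomial-time $99\%$-approximation remained possible.

\subsection{Our results}

We rule out a polynomial-time approximation scheme.

\begin{theorem}[Informal statement of the Main Theorem]
There is an absolute constant $c>0$ such that it is NP-hard to approximate $\ell^*$ within a factor $1+c$.
\end{theorem}

\begin{remark}
We write approximation factors as numbers larger than $1$. A factor $\rho$ here is called a $(1/\rho)$-approximation in~\cite{GJWX22}. The likelihood of a given kernel can be evaluated efficiently, so hardness of estimating $\ell^*$ implies hardness of finding a good kernel.
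\end{remark}

The hard instances of~\cite{GJWX22} are \emph{sparse}: each element lies in an $O(1/N)$ fraction of the samples. On sparse data, the diagonal kernel of empirical frequencies achieves the factor $1+\frac{1+o(1)}{\log N}$~\cite{GJWX22}. Our second result shows that this is optimal, including the constant in front of $1/\log N$.

\begin{theorem}[Informal statement of the tight bound]
For every $\eps>0$, it is NP-hard to approximate $\ell^*$ within a factor $1+\frac{1-\eps}{\log N}$ on data in which all frequencies are $O_\eps(1/N)$.
\end{theorem}

Finally, we show that the diagonal kernel is a $2$-approximation on \emph{every} data set (Theorem~\ref{thm:alg}). The best factor achievable in polynomial time is thus a constant between $1+c$ and $2$, unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Our approach and techniques}

Let $p_i$ be the frequency of element $i$. Hadamard's inequality gives $\ell^*\ge\ell_0:=\sum_ip_i\log(1/p_i)$. Equality holds if the ground set can be partitioned into blocks that every sample meets exactly once. Both of our reductions hide such a partition, exactly or approximately.

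\paragraph{A constant gap.}
A constant factor is impossible on sparse data, so we need frequent elements. Our ground set is the edge set of a bounded-degree hypergraph, and our samples are perfect matchings. Every frequency is then a constant, and the edges through any one point form a block that each sample meets exactly once. Partitioning the ground set into such blocks is an exact cover problem. We show that a kernel with $\ell(K)$ close to $\ell_0$ is close to a projection, and has little weight on pairs of disjoint edges. A second moment computation then recovers a nearly exact cover.

\paragraph{The tight gap.}
Suppose all samples have size $k$ and all frequencies equal $k/N$. Then $\ell_0=k\log(N/k)$, and the diagonal kernel loses at most an additional $k$. We must make it hard to recover any constant fraction of this loss. We generate each sample two elements at a time from a $2$-to-$1$ game. If the game is nearly satisfiable, there is a $k$-coloring of the ground set under which samples are nearly rainbow. If it has small value, then the elements seen so far give almost no information about the direction of the next embedding vector. An interpolation argument converts this into a bound on the likelihood.

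\subsection{Related work}

\paragraph{Learning DPPs.}
The closest work is~\cite{GJWX22}, from which we take the benchmark $\ell_0$, the rainbow-coloring view of good kernels, and the diagonal algorithm. Their samples have size three, while ours are larger. The idea of starting from exact cover is due to Kulesza~\cite{Kul12}, whose sketch concerned a constrained variant of the problem. That optimal kernels match the empirical frequencies goes back to Brunel, Moitra, Rigollet and Urschel~\cite{BMRU17}, and was extended to singular kernels in~\cite{GJWX22}. Anzai and Hino~\cite{AH26} show that the diagonal kernel is exactly optimal for weakly positively associated distributions. Ohsaka~\cite{Ohs21} proved exponential inapproximability for a different problem, that of finding the mode of a given DPP.

\paragraph{Sources of the techniques.}
Our matchings are drawn from the configuration model of random graph theory. Long-code tests for coloring over $2$-to-$1$ games appear in~\cite{DMR09,GS13}, many-query tests for rainbow colorings in~\cite{GL18}, and decoding by low-degree influences in~\cite{KKMO07}. The fourth moment estimate in Lemma~\ref{lem:levelone} is the simplest case of the noncommutative Khintchine inequality; for matrix-valued dictatorship tests in another setting, see~\cite{BRS17}. The factor $2$ comes from applying one inequality to both a distribution and its complement, as in the entropy bounds of Anari, Oveis Gharan and Vinzant~\cite{AOV18}. We use only the published $2$-to-$1$ Games Theorem with imperfect completeness, and none of the stronger results announced in 2026, such as~\cite{FMW26}.

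\subsection{Organization of the paper}

Section~\ref{sec:main} states the hardness theorems and describes both reductions. Section~\ref{sec:structure} proves two facts about optimal kernels. Section~\ref{sec:cover} analyzes the first reduction, and Sections~\ref{sec:complete}--\ref{sec:sound} analyze the second. Section~\ref{sec:alg} treats the algorithm, and Section~\ref{sec:discussion} lists open problems.

\section{Maximum likelihood learning of DPPs and our hardness results}\label{sec:main}

\subsection{Preliminaries}

Logarithms are natural. For symmetric matrices, $\ip AB=\tr(AB)$. We write $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_2$ for the spectral norm. PSD means positive semidefinite.

\paragraph{Determinantal point processes.}
Let $P_K(X)$ be the probability that the DPP with kernel $K$ equals $X$, and let $\bar X$ be the complement of $X$. We use the following standard facts (see~\cite{KT12}).
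\begin{itemize}
\item $P_K(X)=|\det(K-I_{\bar X})|$, where $I_{\bar X}$ is the diagonal indicator matrix of $\bar X$.
\item The complement of the random set is a DPP with kernel $I-K$.
\item If $K\prec I$, then $P_K(X)=\det L_X/\det(I+L)$ for $L=K(I-K)^{-1}$. Every PSD matrix $L$ defines a DPP by this formula, called an \emph{$L$-ensemble}.
\item Deleting each element of the random set independently with probability $\tau$ gives the DPP with kernel $(1-\tau)K$. In particular,
\begin{equation}\label{eq:thin}
P_{(1-\tau)K}(X)\ge(1-\tau)^{|X|}P_K(X).
\end{equation}
\end{itemize}

\paragraph{Functions on product spaces.}
Let $\calY$ be a finite set with the uniform measure. A matrix-valued function $g$ on $\calY^R$ has an Efron--Stein decomposition $g=\sum_{S\subseteq[R]}g^S$, where $g^S$ depends only on the coordinates in $S$ and has mean zero in each of them~\cite[Section 8.3]{OD14}. With $\|g\|^2:=\EX\|g\|_F^2$, we have $\|g\|^2=\sum_S\|g^S\|^2$. The \emph{level-one weight} of $g$ is $W(g)=\sum_{b\in[R]}\|g^{\{b\}}\|^2$.

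\subsection{Maximum likelihood learning of DPPs}

A \emph{training set} is an explicitly listed multiset of subsets of $[N]$. For its empirical distribution $D$, or for any other distribution $D$ on subsets, define
\[
\ell(K)=-\EX_{X\sim D}\log P_K(X),\qquad \ell^*=\min_K\ell(K),\qquad
p_i=\Pr_{X\sim D}[i\in X],\qquad \ell_0=\sum_ip_i\log\frac1{p_i}.
\]
The minimum exists, because $\ell$ is lower semicontinuous on a compact set, and it is finite because $\ell(I/2)$ is finite.

\begin{theorem}[Main]\label{thm:main}
There is an absolute constant $c>0$ such that it is NP-hard to distinguish training sets with $\ell^*=\ell_0$ from training sets with $\ell^*>(1+c)\ell_0$. This holds on instances with $\ell_0=\Theta(N)$.
\end{theorem}

So the optimal likelihood per sample, $e^{-\ell^*}$, is hard to approximate within a factor $e^{\Omega(N)}$.

\begin{theorem}[Tight bound for sparse data]\label{thm:sparse}
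For every $\eps\in(0,1/2)$ there is an integer $k$ such that the following holds. Given a training set in which all samples have size $k$ and all frequencies are at most $2k/N$, it is NP-hard to distinguish
\[
\ell^*\le k\Big(\log\frac Nk+\eps\Big)\qquad\text{from}\qquad\ell^*\ge k\Big(\log\frac Nk+1-\eps\Big).
\]
In particular, it is NP-hard to approximate $\ell^*$ on such data within a factor $1+\frac{1-2\eps}{\log N}$.
\end{theorem}

\subsection{Proofs of the hardness theorems: an outline}

\subsubsection{The reduction with a constant gap}\label{sec:red1}

We start from the gap version of $3$-coloring.

\begin{theorem}[\cite{Pet94,BOT02}]\label{thm:col}
There are constants $d_0$ and $\gamma_0>0$ such that, for graphs of maximum degree at most $d_0$, it is NP-hard to distinguish $3$-colorable graphs from graphs in which every $3$-coloring leaves at least a $\gamma_0$ fraction of the edges monochromatic.
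\end{theorem}

An \emph{exact-one formula} is a family of distinct three-element sets of Boolean variables, called clauses. A clause is satisfied when exactly one of its variables is true.

\begin{lemma}\label{lem:1in3}
There are constants $d$ and $\gamma\in(0,1)$ such that it is NP-hard to distinguish satisfiable exact-one formulas from those in which every assignment violates at least a $\gamma$ fraction of the clauses, even if each variable lies in at most $d$ clauses.
\end{lemma}

\begin{proof}
Take a graph from Theorem~\ref{thm:col} with $m_0$ edges and no isolated vertices. For each vertex $u$, create a clause $\{u_1,u_2,u_3\}$. For each edge $uv$ and color $i$, create a clause $\{u_i,v_i,s_{uv,i}\}$ with a fresh variable $s_{uv,i}$. There are at most $5m_0$ clauses, and a proper coloring gives a satisfying assignment.

Conversely, given an assignment, color $u$ by its unique true variable if its clause is satisfied, and arbitrarily otherwise. Each monochromatic edge has a violated clause of its own or at an endpoint. So there are at most $d_0$ monochromatic edges per violated clause. Take $d=d_0+1$ and $\gamma=\gamma_0/(5d_0)$.
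\end{proof}

\paragraph{The training set.}
Let $\phi$ be such a formula with $n$ variables and $m$ clauses, and let variable $v$ lie in $d_v\ge1$ clauses. Put
\[
t=\lceil3600/\gamma\rceil,\qquad\Gamma=t^2d^3,\qquad k=tm.
\]
Give each variable $v$ its own \emph{cloud} $W_v$ of $td_v$ \emph{points}. An \emph{element} of the ground set is a set of three points, one from each cloud of some clause.

To draw a sample, choose for each $v$ a uniformly random bijection $\sigma_v$ from the \emph{slots} $\{(C,i):C\ni v,\ i\in[t]\}$ to $W_v$. Output
\[
X=\big\{\{\sigma_v(C,i):v\in C\}\ :\ C\text{ a clause},\ i\in[t]\big\}.
\]
Thus $X$ consists of $k$ elements that partition the set of points.

We require only that the $\sigma_v$ be $6$-wise independent, and a polynomial number of equally likely seeds suffices for this. Indeed, the number of choices for each $\sigma_v$ divides the constant $(td)!$. For each maximal prime power $r^a$ dividing $(td)!$, evaluate a random polynomial of degree at most $5$ at $n$ distinct points of a field of size $r^b\ge\max(n,r^a)$, with $b$ minimal. Map the values evenly onto a set of size $r^a$, and combine the results over all $r$. The training set contains one sample for each seed.

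\begin{theorem}[Completeness and soundness of the first reduction]\label{thm:first}
Let $\delta=\gamma/(1200\,\Gamma)$. All frequencies lie in $[1/\Gamma,1/4]$. If $\phi$ is satisfiable, then $\ell^*=\ell_0$. If $\ell^*\le\ell_0+\delta k$, then some assignment violates at most a $2\gamma/3$ fraction of the clauses.
\end{theorem}

The frequencies sum to $k$, so $\ell_0\le k\log\Gamma$ and $\ell_0=\Theta(N)$. Theorem~\ref{thm:main} follows from Lemma~\ref{lem:1in3} and Theorem~\ref{thm:first}, with $c=\delta/\log\Gamma$.

\subsubsection{The reduction with a tight gap}\label{sec:red2}

A \emph{$2$-to-$1$ game} is a bipartite multigraph $(U,V,E)$ in which each edge $e$ carries a map $\pi_e:[2R]\to[R]$ whose preimages all have size two. A labeling assigns $\lab(u)\in[R]$ to each $u\in U$ and $\lab(v)\in[2R]$ to each $v\in V$. It satisfies $e=(u,v)$ if $\pi_e(\lab(v))=\lab(u)$. The \emph{value} of the game is the largest probability, over labelings, that a random edge is satisfied.

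\begin{theorem}[$2$-to-$1$ Games Theorem~\cite{KMS17,DKKMS18a,DKKMS18b,BKS19,KMS23}]\label{thm:2to1}
For every $\eta>0$, it is NP-hard to distinguish $2$-to-$1$ games of value at least $1-\eta$ from those of value at most $\eta$, with $R$ bounded by a constant that depends only on $\eta$.
\end{theorem}

Fix a large even constant $k=2h$ and take $\eta=k^{-3}$. In this reduction, all constants hidden by $O(\cdot)$ are absolute.

We may assume that the $V$-endpoint of a random edge is uniform. To arrange this, split each $v$ into $\deg(v)$ copies, and draw a random edge followed by a random copy of its $V$-endpoint. The value is unchanged, since for fixed labels on $U$ all copies of $v$ have the same best label. All edge probabilities are at least inverse polynomial.

\paragraph{The test.}
Let $\calY=[k]^2$. We define a distribution $\mu$ on sequences $(y_1,\dots,y_h)\in\calY^h$. Draw a uniformly random ordering $c_1,\dots,c_k$ of $[k]$, and independently for each $j$ set
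\[
y_j=\begin{cases}(c_{2j-1},c_{2j})&\text{with probability }1-1/k,\\(c_{2j-1},c_{2j-1})&\text{with probability }1/k.\end{cases}
\]
Each $y_j$ is uniform on $\calY$, and the sequence is exchangeable. Reversing the two entries of one $y_j$ does not change the law of the sequence.

For an edge $e$ and $y=(y^1,\dots,y^R)\in\calY^R$, define $x=x_e(y)\in[k]^{2R}$ by
\[
(x(a),x(a'))=y^b\qquad\text{whenever }\pi_e^{-1}(b)=\{a,a'\}\text{ and }a<a'.
\]
Let $\bar y$ be $y$ with every pair reversed.

\paragraph{The training distribution.}
The ground set is $\Omega=V\times[k^2]\times[k]^{2R}$, and $N=|\Omega|$. The middle coordinate is a \emph{tag}, used only to keep elements distinct. A sample $X\sim D$ is drawn as follows.
\begin{enumerate}
\item Let $u$ be the $U$-endpoint of a random edge. Draw $h$ independent random edges $e_j=(u,v_j)$, conditioned on having endpoint $u$.
\item Independently for each $b\in[R]$, draw $(y_1^b,\dots,y_h^b)\sim\mu$. From now on, $y_j$ denotes $(y_j^1,\dots,y_j^R)\in\calY^R$ unless we are discussing $\mu$ itself.
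\item Draw a uniformly random sequence of distinct tags $w_1,w_1',\dots,w_h,w_h'$.
\item Output $X=\{z_1,z_1',\dots,z_h,z_h'\}$, where $z_j=(v_j,w_j,x_{e_j}(y_j))$ and $z_j'=(v_j,w_j',x_{e_j}(\bar y_j))$.
\end{enumerate}
We call $(z_j,z_j')$ the $j$th \emph{round}. Each $z_j$ and $z_j'$ is uniform on $\Omega$, so every frequency equals $p:=k/N$.

\begin{theorem}[Completeness theorem]\label{thm:complete}
If the game has value at least $1-k^{-3}$, then $\ell^*\le k\log(N/k)+O(\log k)$.
\end{theorem}

\begin{theorem}[Soundness theorem]\label{thm:sound}
If the game has value at most $k^{-3}$, then $\ell^*\ge k\log(N/k)+k-O(k^{39/40})$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sparse} from Theorems~\ref{thm:complete} and~\ref{thm:sound}]
Since $k$ and $R$ are constants, $D$ can be listed in polynomial time, and its smallest nonzero probability $D_{\min}$ is at least inverse polynomial. Form a training set with $\lceil ZD(X)\rceil$ copies of each $X$, where $Z=\lceil N/D_{\min}\rceil$.

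This changes every probability by a factor of at most $1+1/N$ in either direction. The same is then true of every frequency, and of $\ell(K)$, whose terms are nonnegative. The kernel $pI$ shows that $\ell^*\le k(\log N+1)$, and $N\ge k^2$. So $\ell^*$ changes by $O(1)$. It remains to take $k$ large in terms of $\eps$.
\end{proof}

\section{Structure of optimal kernels}\label{sec:structure}

The first lemma is a slight strengthening of statements in~\cite{BMRU17,GJWX22}. We include a short proof.

\begin{lemma}\label{lem:diag}
For any distribution $D$, every optimal kernel satisfies $K_{ii}=p_i$ for all $i$.
\end{lemma}

\begin{proof}
Fix $i$ and $s>0$. Multiply $P_K(X)$ by $s$ whenever $i\in X$, and renormalize. The result is again a DPP. For an $L$-ensemble, this follows by multiplying row and column $i$ of $L$ by $\sqrt s$. In general, apply this to $(1-\tau)K$, let $\tau\to0$, and use that the set of DPP laws is compact.

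The new DPP has objective value $\ell(K)-p_i\log s+\log(1+(s-1)K_{ii})$. If $K$ is optimal, the derivative of this expression at $s=1$ vanishes. That derivative is $K_{ii}-p_i$.
\end{proof}

The second lemma is a stability version of the bound $\ell^*\ge\ell_0$.

\begin{lemma}\label{lem:stability}
Suppose that $p_i\ge1/\Gamma$ for all $i$, and let $k=\sum_ip_i$. Every optimal kernel $K$ satisfies
\[
\ell(K)-\ell_0\ \ge\ \frac12\big(k-\tr K^2\big)+\frac1{2\Gamma}\sum_{i\ne j}\frac{\Pr_{X\sim D}[i,j\in X]}{p_ip_j}\,K_{ij}^2,
\]
and both terms on the right are nonnegative.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:diag}, $\tr K=k$. Hence $\tr K^2\le k$, which gives nonnegativity. Write $K=Q^\top Q$ and $\Sigma=QQ^\top$.

Fix $X$ in the support of $D$. Since $\ell(K)$ is finite, $\det K_X\ge P_K(X)>0$. Let $\Pi$ be the orthogonal projection onto the span of the columns of $Q$ indexed by $X$, and let $Q_{\bar X}$ consist of the other columns. The Schur complement of $K_X$ in $K$ is $S=Q_{\bar X}^\top(I-\Pi)Q_{\bar X}$, and $0\preceq S\preceq I$. Therefore
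\[
P_K(X)=|\det(K-I_{\bar X})|=\det K_X\cdot\det(I-S)\le\det K_X\cdot e^{-\tr S}.
\]
Moreover,
\[
\tr S=k-\ip\Pi\Sigma\ge k-\tfrac12\big(\|\Pi\|_F^2+\|\Sigma\|_F^2\big)=k-\tfrac12\big(|X|+\tr K^2\big).
\]
As $\EX|X|=k$, we get $\EX\tr S\ge\frac12(k-\tr K^2)$.

Next let $G_{ij}=K_{ij}/\sqrt{p_ip_j}$, so that $-\EX\log\det K_X=\ell_0-\EX\log\det G_X$. The matrix $G_X$ has unit diagonal, and its eigenvalues lie in $(0,\Gamma]$. On this interval, $\lambda-1-\log\lambda\ge(\lambda-1)^2/(2\Gamma)$, as one sees by comparing derivatives on each side of $\lambda=1$. Summing over the eigenvalues gives
\[
-\log\det G_X\ge\frac1{2\Gamma}\|G_X-I\|_F^2=\frac1{2\Gamma}\sum_{i\ne j\in X}\frac{K_{ij}^2}{p_ip_j}.
\]
Taking expectations completes the proof.
\end{proof}

\section{Decoding an exact cover -- Proof of Theorem~\ref{thm:first}}\label{sec:cover}

We use the notation of Section~\ref{sec:red1}. The letters $e,f$ denote elements, and $w,w'$ denote points.

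\subsection{Frequencies and completeness}

An element $e$ over the clause $C$ can arise from any of $t$ indices $i$, and these events are disjoint. Hence
\[
p_e=t\prod_{v\in C}(td_v)^{-1}\in[1/\Gamma,1/t^2].
\]
Every sample covers every point once, so
\begin{equation}\label{eq:star}
\sum_{e\ni w}p_e=1\qquad\text{for every point }w.
\end{equation}

Now let $e,f$ be disjoint elements over clauses $C,C'$. They can arise from at least $t(t-1)$ pairs of indices, and these events are again disjoint. A random bijection onto $s$ points sends two given slots to two given points with probability $\frac1{s(s-1)}\ge s^{-2}$. At most six variables are involved, so
\begin{equation}\label{eq:pair}
\Pr[e,f\in X]\ge t(t-1)\prod_{v\in C}(td_v)^{-1}\prod_{v\in C'}(td_v)^{-1}\ge\tfrac12p_ep_f.
\end{equation}

Suppose that $\phi$ has a satisfying assignment. The blocks $\{e:e\ni w\}$, where $w$ ranges over the clouds of the true variables, partition the ground set. Let $K$ be block diagonal, with entries $\sqrt{p_ep_f}$ inside each block. By~\eqref{eq:star}, each block of $K$ is a rank-one projection. This DPP independently picks one element from each block, choosing $e$ with probability $p_e$. Every sample meets every block once, so $P_K(X)=\prod_{e\in X}p_e$ and $\ell(K)=\ell_0$. By Lemma~\ref{lem:stability}, $\ell^*=\ell_0$.

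\subsection{Soundness}

Let $K=Q^\top Q$ be optimal, with $\ell(K)\le\ell_0+\delta k$. By Lemma~\ref{lem:diag}, column $e$ of $Q$ is $\sqrt{p_e}\,\chi_e$ for a unit vector $\chi_e$. Define
\[
F_e=\chi_e\chi_e^\top,\qquad\Sigma_w=\sum_{e\ni w}p_eF_e,\qquad\beta=\frac1k\sum_w\|\Sigma_w\|_F^2.
\]
Each $\Sigma_w$ is PSD with trace $1$, and $\|\Sigma_w\|_F^2=\sum_{e,f\ni w}K_{ef}^2$. Lemma~\ref{lem:stability} and~\eqref{eq:pair} give
\[
\delta k\ge\frac1{4\Gamma}\Big(k-\tr K^2+\sum_{e\cap f=\emptyset}K_{ef}^2\Big)=\frac1{4\Gamma}\Big(k-\sum_{e\cap f\ne\emptyset}K_{ef}^2\Big)\ge\frac{k(1-\beta)}{4\Gamma}.
\]
Thus $1-\beta\le4\Gamma\delta$.

For an element $e$, put
\[
T_e=\sum_{w\in e}\Sigma_w,\qquad\kappa_e=\sum_{w\ne w'\in e}\ip{\Sigma_w}{\Sigma_{w'}}\ge0,
\]
where the second sum is over the six ordered pairs. Draw $e$ with probability $p_e/k$. Equivalently, draw a uniform clause and then an independent uniform point from each of its clouds.

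\begin{claim}\label{cl:moment}
$\EX\big[\|T_e-F_e\|_F^2+\kappa_e\big]\le4\Gamma\delta+12/t$.
\end{claim}

\begin{proof}
An element has at most one point in any cloud, so $\sum_{w\in W_v}\Sigma_w\preceq QQ^\top\preceq I$. The average of $\Sigma_w$ over a cloud is therefore at most $I/t$. Since the three points of $e$ are independent given the clause, $\EX\kappa_e\le6/t$.

The definition of $\Sigma_w$ gives $\EX\ip{F_e}{T_e}=\beta$, and~\eqref{eq:star} gives $\EX\sum_{w\in e}\|\Sigma_w\|_F^2=\beta$. Hence
\[
\EX\|T_e-F_e\|_F^2=(\beta+\EX\kappa_e)-2\beta+1=1-\beta+\EX\kappa_e.\qedhere
\]
\end{proof}

Call an element \emph{good} if $\|T_e-F_e\|_F^2+\kappa_e\le1/100$. Call a point \emph{heavy} if $\|\Sigma_w\|_2\ge4/5$.

\begin{claim}\label{cl:heavy}
A good element contains exactly one heavy point.
\end{claim}

\begin{proof}
We have $\sum_{w\in e}\|\Sigma_w\|_F^2\le\|T_e\|_F^2\le1.1^2<2\cdot(4/5)^2$, so at most one point is heavy.

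Write $e=\{w_1,w_2,w_3\}$ and $M=[\Sigma_{w_1}^{1/2}\ \Sigma_{w_2}^{1/2}\ \Sigma_{w_3}^{1/2}]$, so that $T_e=MM^\top$. The diagonal blocks of $M^\top M$ are the $\Sigma_{w_i}$, and its off-diagonal blocks have total squared Frobenius norm $\kappa_e$. Therefore
\[
0.9\le\|T_e\|_2=\|M^\top M\|_2\le\max_i\|\Sigma_{w_i}\|_2+0.1,
\]
and some point is heavy.
\end{proof}

By Claim~\ref{cl:moment} and Markov's inequality, a random element fails to be good with probability at most $100(4\Gamma\delta+12/t)\le2\gamma/3$. Choose a uniform point independently from every cloud, and set a variable to true when its point is heavy. The three points chosen for a uniform clause form a random element with the distribution above. By Claim~\ref{cl:heavy}, the expected fraction of violated clauses is at most $2\gamma/3$. This proves Theorem~\ref{thm:first}, and with it Theorem~\ref{thm:main}.\qed

\section{A good kernel for nearly satisfiable games -- Proof of Theorem~\ref{thm:complete}}\label{sec:complete}

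We now use the notation of Section~\ref{sec:red2}. Fix a labeling of value at least $1-k^{-3}$, and give the element $(v,w,x)$ the color $x(\lab(v))$. Each of the $k$ color classes has $1/p$ elements. Let $s(X)$ be the number of colors that occur in $X$.

Put $b=\lab(u)$. Suppose that $e_j$ is satisfied and that the two entries of $y_j^b$ differ. Then $z_j$ and $z_j'$ receive the colors $c_{2j-1}$ and $c_{2j}$, in some order, from the ordering drawn for $b$. This fails with probability at most $k^{-3}+1/k$ in each round. Hence $\EX[k-s(X)]\le2$.

Consider the $L$-ensemble that is block diagonal over the color classes, with blocks $pkJ+(p/k)I$, where $J$ is the all-ones matrix. A principal minor of order $r\ge1$ of one block is at least $pk\,(p/k)^{r-1}$. So
\[
\det L_X\ge p^k\,k^{2s(X)-k}.
\]
Each block contributes at most $(1+p/k)^{1/p}(1+k)\le ke^{2/k}$ to $\det(I+L)$. The probability of $X$ is therefore at least $p^k\,k^{-2(k-s(X))}e^{-2}$. Taking logarithms and expectations gives $\ell^*\le k\log(1/p)+4\log k+2$.\qed

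\section{The next round is unpredictable}\label{sec:predict}

Let $\calH_j$ be the \emph{history} before round $j$. It consists of $u$ and of $e_i,y_i,w_i,w_i'$ for all $i<j$. Let $r_j=h-j+1$ be the number of remaining rounds. The goal of this section is the following lemma, in which the dimension of the matrices is arbitrary.

\begin{lemma}\label{lem:predict}
Suppose that the game has value at most $k^{-3}$. Let $f$ map $\Omega$ to PSD matrices of trace at most $1$, and put
\[
\Delta_j=\EX[f(z_j)\mid\calH_j]-\EX[f(z_j)\mid u].
\]
Let $\alpha\ge1$, and let $C_j$ be matrices determined by $\calH_j$ with $0\preceq C_j\preceq I$ and $\tr C_j\le\alpha k$. Then
\[
\frac1h\sum_{j=1}^h\EX|\ip{C_j}{\Delta_j}|=O\big(\sqrt\alpha\,k^{-1/16}\big).
\]
\end{lemma}

\subsection{One coordinate of the test}

\begin{lemma}\label{lem:corr}
Let $(y_1,\dots,y_h)\sim\mu$, and let $\psi:\calY\to\R$ have mean zero. Then
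\[
\EX\Big[\EX[\psi(y_j)\mid y_1,\dots,y_{j-1}]^2\Big]\le\rho_j\,\EX\psi^2,\qquad\text{where }\rho_j:=\min(1,5/r_j).
\]
\end{lemma}

\begin{proof}
The bound with $1$ is Jensen's inequality. For the other bound, condition on $y_1$, which uses one or two colors. Then $y_2$ is generated by the same rule from the other colors. So every pair that avoids the colors of $y_1$ has conditional probability at least $1/k^2$. The remaining pairs have uniform measure at most $4/k$. Hence the conditional law of $y_2$ is within $8/k$ of uniform in $\ell_1$ distance.

The symmetric matrix with entries $\Pr[y_2=y'\mid y_1=y]-k^{-2}$ thus has absolute row sums at most $8/k$, and so has spectral norm at most $8/k$. It follows that $|\EX\psi(y_1)\psi(y_2)|\le(8/k)\EX\psi^2$.

By exchangeability, $\psi(y_j)$ and $\frac1{r_j}\sum_{i\ge j}\psi(y_i)$ have the same conditional expectation given $y_1,\dots,y_{j-1}$. The second moment of this average is at most $(1/r_j+8/k)\EX\psi^2$, and $8/k\le4/r_j$.
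\end{proof}

\subsection{A level-one inequality for PSD matrices}

A bounded vector-valued function can have level-one weight close to $1$ without any influential coordinate. For PSD matrices of bounded trace this cannot happen, unless the mean has a large eigenvalue.

\begin{lemma}\label{lem:levelone}
Let $g$ map $\calY^R$ to PSD matrices of trace at most $1$. Suppose that $\|\EX g\|_2\le\theta$, and that $\|g^{\{b\}}\|^2\le\iota$ for all $b$. Then $W(g)^4\le3\theta+|\calY|\iota$.
\end{lemma}

\begin{proof}
The random matrices $Z_b=g^{\{b\}}$ are independent and symmetric, with mean zero. Let $Z=\sum_bZ_b$. Since $g$ is PSD with trace at most $1$,
\[
W(g)=\EX\ip gZ\le\EX\|Z\|_2\le(\EX\tr Z^4)^{1/4}.
\]
Put $M=\EX Z^2=\sum_b\EX Z_b^2$. When $\EX\tr Z^4$ is expanded, every term in which some index occurs exactly once vanishes. Using $\tr(ABAB)\le\tr(A^2B^2)$ for symmetric $A$ and $B$, we obtain
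\[
\EX\tr Z^4\le3\tr M^2+\sum_b\EX\tr Z_b^4.
\]
For each fixed vector $\xi$, the function $Z\xi$ is the level-one part of $g\xi$. Hence $M\preceq\EX g^2\preceq\EX g$, and $\tr M^2\le\|M\|_2\tr M\le\theta$.

Finally, $Z_b$ is a function of one uniform coordinate, so $\|Z_b\|_F^2\le|\calY|\iota$ pointwise. Thus
\[
\sum_b\EX\tr Z_b^4\le\sum_b\EX\|Z_b\|_F^4\le|\calY|\iota\,W(g)\le|\calY|\iota.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:predict}}

Let $f_v(x)$ be the average of $f(v,w,x)$ over all tags $w$. For $y\in\calY^R$ define
\[
g_u(y)=\EX_{e=(u,v)}f_v(x_e(y)),
\]
where $e$ is a random edge at $u$. The values of $g_u$ are PSD with trace at most $1$, and $\EX g_u=\EX[f(z_j)\mid u]$. Call $u$ \emph{influential} if $\|g_u^{\{b\}}\|^2>k^{-5/2}$ for some $b\in[R]$.

\begin{claim}\label{cl:decode}
The vertex $u$ is influential with probability at most $2k^{-1/2}$.
\end{claim}

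\begin{proof}
Decompose $f_v$ over the product space $[k]^{2R}$, and let $I_v(a)=\sum_{S\ni a,\,|S|\le2}\|f_v^S\|^2$. Then $\sum_aI_v(a)\le2$. Label each $v$ at random, choosing each $a$ with probability at least $I_v(a)/2$. Label each influential $u$ with a coordinate $b$ that witnesses its influence.

The $\{b\}$-component of the function $y\mapsto f_v(x_e(y))$ is the sum of the $f_v^S$ over nonempty $S\subseteq\pi_e^{-1}(b)$. By convexity,
\[
k^{-5/2}<\|g_u^{\{b\}}\|^2\le\EX_{e=(u,v)}\sum_{a\in\pi_e^{-1}(b)}I_v(a).
\]
So a random edge at an influential vertex is satisfied with probability at least $k^{-5/2}/2$. The claim follows because the value of the game is at most $k^{-3}$.
\end{proof}

\paragraph{Removing the large eigenvalues.}
Let $P=P_u$ be the orthogonal projection onto the eigenspaces of $\EX g_u$ with eigenvalue at most $k^{-1/2}$. Then $I-P$ has rank at most $k^{1/2}$. The components of $Pg_uP$ are the functions $Pg_u^SP$, whose norms are at most those of $g_u^S$.

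If $u$ is not influential, Lemma~\ref{lem:levelone} applies to $Pg_uP$ with $\theta=k^{-1/2}$, $\iota=k^{-5/2}$ and $|\calY|=k^2$. It gives $W(Pg_uP)\le\sqrt2\,k^{-1/8}$. The level-one weight is always at most $1$, so Claim~\ref{cl:decode} yields
\begin{equation}\label{eq:W}
\EX_uW(Pg_uP)\le4k^{-1/8}.
\end{equation}

\paragraph{Conditioning on the history.}
Given $\calH_j$, the variables $e_j$, $y_j$ and $w_j$ are independent. The edge $e_j$ is a random edge at $u$. The tag $w_j$ is uniform on the unused tags, and so is within total variation distance $1/k$ of uniform. Define
\[
\Delta_j'=\EX[g_u(y_j)\mid u,y_1,\dots,y_{j-1}]-\EX g_u.
\]
Since $\ip{C_j}{f(z)}\in[0,1]$ for every $z$, we have $|\ip{C_j}{\Delta_j-\Delta_j'}|\le1/k$.

Fix $u$. The sequences $(y_1^b,\dots,y_h^b)$ are independent for different $b$. So the conditional expectation in $\Delta_j'$ is the $R$-fold tensor power of the one in Lemma~\ref{lem:corr}, applied to each matrix entry. It maps the components $g_u^S$ to mutually orthogonal functions, and multiplies the squared norm of $g_u^S$ by at most $\rho_j^{|S|}$. The same holds for $Pg_uP$. Averaging over $u$ and using~\eqref{eq:W}, we get
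\[
\EX\|\Delta_j'\|_F^2\le\rho_j,\qquad\EX\|P\Delta_j'P\|_F^2\le4k^{-1/8}\rho_j+\rho_j^2.
\]

Now write $\ip{C_j}{\Delta_j'}=\ip{C_j}{P\Delta_j'P}+\ip{C_j-PC_jP}{\Delta_j'}$. We have $\|C_j\|_F\le\sqrt{\alpha k}$. Also $C_j-PC_jP=(I-P)C_j+PC_j(I-P)$ has Frobenius norm at most $2k^{1/4}$. By Cauchy--Schwarz,
\[
\EX|\ip{C_j}{\Delta_j}|\le\sqrt{\alpha k}\,\big(2k^{-1/16}\sqrt{\rho_j}+\rho_j\big)+2k^{1/4}\sqrt{\rho_j}+\frac1k.
\]
Over $j\in[h]$, the average of $\sqrt{\rho_j}$ is $O(k^{-1/2})$ and the average of $\rho_j$ is $O(k^{-1}\log k)$. The lemma follows.\qed

\section{Putting it all together -- Proof of Theorem~\ref{thm:sound}}\label{sec:sound}

\subsection{Passing to an $L$-ensemble}

Let $K$ be an optimal kernel, so that $K_{zz}=p$ for all $z$ by Lemma~\ref{lem:diag}. Put $\tau=k^{-1/40}$, and assume that $k$ is large enough that $\tau\le1/2$. Let $L=K'(I-K')^{-1}$, where $K'=(1-\tau)K$. Comparing eigenvalues shows that $L\preceq K/\tau$, so $L_{zz}\le p/\tau$. By~\eqref{eq:thin},
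\begin{equation}\label{eq:toL}
\ell^*\ge\log\det(I+L)-\EX\log\det L_X-2\tau k.
\end{equation}

Write $L$ as the Gram matrix of vectors $(\xi_z)_{z\in\Omega}$, and define
\[
f(z)=\frac\tau p\,\xi_z\xi_z^\top,\qquad\bar f_u=\EX[f(z_1)\mid u],\qquad\Lambda_u=\frac k\tau\,\bar f_u.
\]
Each $f(z)$ is PSD with trace at most $1$. Hence $\tr\Lambda_u\le k/\tau$. Since $z_1$ is uniform on $\Omega$, we have $\EX\Lambda_u=\sum_z\xi_z\xi_z^\top$. Let $\Delta_j$ be as in Lemma~\ref{lem:predict}. By the symmetry between $z_j$ and $z_j'$,
\begin{equation}\label{eq:sym}
\EX[f(z_j)\mid\calH_j]=\EX[f(z_j')\mid\calH_j]=\bar f_u+\Delta_j.
\end{equation}

\subsection{The interpolation}

We replace the matrix $\Lambda_u$ by the sampled vectors, one round at a time. For $0\le j\le h$, let
\[
A_j=I+\Big(1-\frac jh\Big)\Lambda_u+\frac1{\tau^2}\sum_{i\le j}\big(f(z_i)+f(z_i')\big).
\]
The two ends of this sequence control the two determinants in~\eqref{eq:toL}. By concavity of $\log\det$,
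\begin{equation}\label{eq:start}
\EX\log\det A_0\le\log\det(I+\EX\Lambda_u)=\log\det(I+L).
\end{equation}
At the other end,
\begin{equation}\label{eq:end}
\log\det A_h=\log\det\Big(I+\frac{L_X}{\tau p}\Big)\ge k\log\frac1{\tau p}+\log\det L_X.
\end{equation}

For $j\ge1$, let $B_j=A_{j-1}-\Lambda_u/h$ and $C_j=I-B_j^{-1}$. These matrices are determined by $\calH_j$, and $B_j\succeq I$.

\begin{claim}\label{cl:step}
For $1\le j\le h$,
\[
\EX[\log\det A_j-\log\det A_{j-1}]\le2\Big(\log\frac1\tau-1+\tau\Big)+\frac2\tau\EX|\ip{C_j}{\Delta_j}|+\frac2{\tau r_j}.
\]
\end{claim}

\begin{proof}
We compare both matrices with $B=B_j$. First, $A_j=B+\tau^{-2}(f(z_j)+f(z_j'))$, and the two added terms have rank at most one. The matrix determinant lemma and Hadamard's inequality for a $2\times2$ matrix give
\[
\log\det A_j-\log\det B\le\sum_{z\in\{z_j,z_j'\}}\log\big(1+\tau^{-2}\ip{B^{-1}}{f(z)}\big).
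\]
Apply $\log s\le\log(1/\tau)-1+\tau s$ to each term, and use~\eqref{eq:sym}. This yields
\begin{equation}\label{eq:up}
\EX[\log\det A_j\mid\calH_j]-\log\det B\le2\Big(\log\frac1\tau-1+\tau\Big)+\frac2\tau\ip{B^{-1}}{\bar f_u+\Delta_j}.
\end{equation}

Second, $A_{j-1}=B+\Lambda_u/h$. Let $\lambda_1,\lambda_2,\dots\ge0$ be the eigenvalues of $B^{-1/2}(\Lambda_u/h)B^{-1/2}$. Their sum is $\frac2\tau\ip{B^{-1}}{\bar f_u}$, which is at most $2/\tau$. Since $B\succeq(r_j-1)\Lambda_u/h$, we have $(r_j-1)\lambda_i\le1$. Consequently
\[
\log(1+\lambda_i)\ge\frac{\lambda_i}{1+\lambda_i}\ge\Big(1-\frac1{r_j}\Big)\lambda_i.
\]
Summing over $i$ gives
\begin{equation}\label{eq:down}
\log\det A_{j-1}-\log\det B\ge\frac2\tau\ip{B^{-1}}{\bar f_u}-\frac2{\tau r_j}.
\end{equation}

Subtract~\eqref{eq:down} from~\eqref{eq:up} and take expectations. The terms with $\bar f_u$ cancel. Since $\EX\Delta_j=0$, the remaining inner product satisfies $\EX\ip{B^{-1}}{\Delta_j}=-\EX\ip{C_j}{\Delta_j}$.
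\end{proof}

\subsection{Bounding the error}

We check that Lemma~\ref{lem:predict} applies to the matrices $C_j$. Clearly $0\preceq C_j\preceq I$. Let $H=I+(1-j/h)\Lambda_u$, so that $B_j-H$ is PSD of rank at most $k$. Then $H^{-1}-B_j^{-1}$ has rank at most $k$ and lies between $0$ and $I$. Hence
\[
\tr C_j=\tr(I-H^{-1})+\tr(H^{-1}-B_j^{-1})\le\tr\Lambda_u+k\le2k/\tau.
\]
So the lemma applies with $\alpha=2/\tau$. Summing Claim~\ref{cl:step} over $j$ gives
\[
\EX[\log\det A_h-\log\det A_0]\le k\log\frac1\tau-k+\tau k+O\big(\tau^{-3/2}k^{15/16}\big)+O\Big(\frac{\log k}\tau\Big).
\]
With $\tau=k^{-1/40}$, the last three terms are $O(k^{39/40})$. By~\eqref{eq:start} and~\eqref{eq:end},
\[
\log\det(I+L)-\EX\log\det L_X\ge k\log\frac1p+k-O(k^{39/40}).
\]
Together with~\eqref{eq:toL}, this proves Theorem~\ref{thm:sound}, and hence Theorem~\ref{thm:sparse}.\qed

\section{The approximation algorithm}\label{sec:alg}

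The algorithm of~\cite{GJWX22} outputs the diagonal kernel with entries $p_1,\dots,p_N$. Its objective value is
\[
\ell_{\rm diag}=\ell_0+\ell_1,\qquad\text{where }\ell_1=\sum_i(1-p_i)\log\frac1{1-p_i}.
\]
Let $p_{\max}=\max_ip_i$. The second bound below is from~\cite{GJWX22}. The first replaces their logarithmic guarantee.

\begin{theorem}\label{thm:alg}
Every training set satisfies $\ell_{\rm diag}\le2\ell^*$. If $0<p_{\max}<1$, then also $\ell_{\rm diag}\le\big(1+\frac1{\log(1/p_{\max})}\big)\ell^*$.
\end{theorem}

\begin{proof}
Let $K$ be optimal. Lemma~\ref{lem:diag} and Hadamard's inequality, applied to the DPP and to its complement, give
\[
P_K(X)\le\det K_X\le\prod_{i\in X}p_i,\qquad P_K(X)\le\det(I-K)_{\bar X}\le\prod_{i\notin X}(1-p_i).
\]
So $\ell^*\ge\ell_0$ and $\ell^*\ge\ell_1$, and adding these proves the first bound. The second follows from $\ell_1\le\sum_ip_i\le\ell_0/\log(1/p_{\max})$.
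\end{proof}

The factor $2$ is tight for this algorithm. On the training set $\{1\},\{2\}$, we have $\ell^*=\log2$ and $\ell_{\rm diag}=2\log2$. On the instances of Theorem~\ref{thm:sparse}, the second bound is $1+\frac{1+o(1)}{\log N}$, which matches the hardness factor as $\eps\to0$.

\section{Discussion and open problems}\label{sec:discussion}

We have determined the approximability of $\ell^*$ up to a constant factor in general, and sharply for sparse data. The constant $c$ in Theorem~\ref{thm:main} is very small, and we have not tried to optimize it. We do not know the exact threshold between $1+c$ and $2$, or whether any efficient algorithm beats the factor $2$. The sample size $k$ in Theorem~\ref{thm:sparse} grows as $\eps\to0$, so the threshold for a fixed size such as $k=3$ is also open.

One route to stronger hardness proposed in~\cite{GJWX22} was their \emph{cardinality-rank conjecture}: if all samples have size at most $k$, then every optimal kernel has rank at most $k$. Our proofs do not need it, and as stated it is false.

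\begin{prop}
Consider the training set on $\{1,2,3\}$ that consists of the three pairs and six copies of the empty set. Every optimal kernel has rank $3$.
\end{prop}

\begin{proof}
All frequencies equal $p=2/9$. Suppose that an optimal kernel $K$ has rank at most $2$. By Lemma~\ref{lem:diag}, $K_{ij}=p\,\chi_i^\top\chi_j$ for unit vectors $\chi_i\in\R^2$. Let $\theta_{ij}$ be the angles between them. By the Cauchy--Binet formula,
\[
\sum_{i<j}\sin^2\theta_{ij}=\det\Big(\sum_i\chi_i\chi_i^\top\Big)\le\frac94.
\]
The AM--GM inequality then gives $\prod_{i<j}P_K(\{i,j\})\le p^6(3/4)^3$. Also $P_K(\emptyset)\le(1-p)^3$ by Hadamard's inequality. For the kernel $pI$, these two quantities equal $p^6(7/9)^3$ and $(1-p)^3$. Since $7/9>3/4$, the kernel $K$ is not optimal.
\end{proof}

Finally, our instances are worst-case data sets. Our theorems do not settle the complexity of learning from samples that are drawn from an unknown DPP.

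\end{document}
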